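\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\case}[1]{\smallskip\noindent{\bf #1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title{Groups which act on $S^2\times S^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a finite group act effectively on a closed four-manifold with the integral cohomology ring of $S^2\times S^2$. We prove that if the action preserves orientation, or if it is locally linear, then the group also acts by isometries on the product of two round spheres, with the same representation on homology. Nothing is assumed about the singular set.

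McCooey treated the actions which are at once pseudofree, orientation preserving and locally linear. We recover his theorem, and show that it holds without local linearity.
\end{abstract}

\maketitle

\section{Introduction}

Every finite group acts freely on some closed, simply-connected four-manifold. On a fixed manifold with small Betti numbers, however, one expects to find only the groups already visible in its most symmetric metric. For locally linear actions this is known for $\mathbb{C}P^2$ \cite{HL,W1,W2} and, when orientation is preserved, for $S^4$ \cite{MZ2,CKS}. At the other extreme, if $b_2\ge3$, a group acting trivially on homology embeds in $S^1\times S^1$ \cite{M1,Ye}.

For $S^2\times S^2$ the expected groups are the finite subgroups of
$$W=\operatorname{Isom}(S^2\times S^2)=(O(3)\times O(3))\rtimes\Z_2 .$$
McCooey \cite{M2} proved that a group with a locally linear, orientation preserving action which is \emph{pseudofree} (has finitely many singular points) also has a linear pseudofree action. For general singular sets less has been known. A homologically trivial, locally linear group with a fixed point is abelian \cite{M1}. Mecchia and Zimmermann \cite{MZ1} showed that $A_5$ is the only nonabelian simple group which acts locally linearly. They also listed candidates for the nonsolvable homologically trivial groups, but could not exclude the binary icosahedral group.

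Our main result, Theorem~\ref{main}, is the following. \emph{If a finite group acts effectively on a cohomology $S^2\times S^2$, and the action either preserves orientation or is locally linear, then the group embeds in $W$ with the same representation on homology.} In particular, the homologically trivial finite groups of homeomorphisms of $S^2\times S^2$ are, up to isomorphism, exactly the finite subgroups of $SO(3)\times SO(3)$, and the binary icosahedral group does not act at all. If the action is pseudofree and preserves orientation, the linear action can be chosen pseudofree as well (Corollary~\ref{pseudofree}). The situation is thus simpler than for $S^4$, where some orientation preserving groups of homeomorphisms do not embed in $SO(5)$ \cite{CKS}. We do not settle the case in which both hypotheses fail; Theorem~\ref{topological} confines any counterexample to two configurations.

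Several of the methods have a history. Borel cohomology is used in this subject in \cite{Ed,M1} and, without local linearity, in \cite{Ye}. Reading a fixed set from the relations in the equivariant cohomology ring is classical \cite{Hs}. The analysis by normal subgroups follows the plan of \cite{MZ1,MZ2}. Our use of signatures goes back to Atiyah and Bott \cite{AB}, and Reidemeister torsion appears as a constraint on fixed point data in \cite{EE}.

The paper is arranged as follows. Section~\ref{groups} reduces the problem to finding two homomorphisms to $SO(3)$. In Section~\ref{fixed} we describe fixed sets as intersections of two conics. Section~\ref{top} constructs the homomorphisms for arbitrary actions by homeomorphisms, outside two orientation reversing configurations. Section~\ref{loclin} treats these configurations for locally linear actions, one by the $G$-signature formula and the other by Reidemeister torsion.

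\section{Group theory}\label{groups}

Throughout, $M$ is a closed topological four-manifold with the integral cohomology ring of $S^2\times S^2$, and $G$ is a finite group acting effectively on $M$. Choose a basis $x,y$ of $H^2(M)$ with $x^2=y^2=0$, and orient $M$ by $xy$. The roles of $x$ and $y$ are symmetric, and we use the mirror images of our statements freely.

The only primitive classes of square zero are $\pm x$ and $\pm y$. So the action on $H^2(M)$ is a homomorphism $\varphi$ to the group $\mathcal D$ of eight signed permutation matrices. Call $G$ \emph{linear} if it has an embedding in $W$ which induces $\varphi$.

\medskip\noindent{\bf Notation:} $K$ is the kernel of $\varphi$, and $H$ is the subgroup acting by diagonal matrices $\diag(\epsilon_1,\epsilon_2)$. Its orientation preserving subgroup is $H^+$; on it $\epsilon_1=\epsilon_2=\epsilon$. If $G\ne H$, then $s$ denotes an element of $G\setminus H$, and a superscript $s$ denotes conjugation. ``Normal'' means normal in $H$. A \emph{prime subgroup} is a subgroup of $K$ of prime order, and a \emph{four-group} is a copy of $\Z_2\times\Z_2$. We write $A^\vee=H^2(A;\Z)$ for the character group of $A$, additively, and $A_p$ for the Sylow $p$-subgroup of an abelian group $A$.

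\begin{lem}\label{reduction}
Let $\rho_1,\rho_2:H\to SO(3)$ satisfy $K\cap\ker\rho_1\cap\ker\rho_2=1$. If $G\ne H$, assume also that $\rho_2=\rho_1^s$. Then $G$ is linear.
\end{lem}

\begin{proof}
If $G=H$, use $(\epsilon_1\rho_1,\epsilon_2\rho_2)$. Otherwise, induce $\epsilon_1\rho_1:H\to O(3)$ to a homomorphism $G\to W$. Its representation on cohomology is induced from $\epsilon_1$, so it is $\varphi$, after a conjugation in $W$. Its kernel therefore lies in $K$, and is trivial.
\end{proof}

For $\tau:H\to\{\pm1\}$, a \emph{$\tau$-character} (or \emph{twisted character}) is a class in $H^2(H;\Z_\tau)=H^1(H;S^1_\tau)$. It restricts to an ordinary character of $\ker\tau$. A cocycle representing it gives, together with $\tau$, a homomorphism $H\to O(2)\subset SO(3)$. If $T\subset\ker\tau$ is abelian and a $\tau$-character is prescribed for each $p$, then some integer combination of them agrees with the prescribed one on each $T_p$. We call $\tau$ \emph{admissible} for a normal prime subgroup if some $\tau$-character is nontrivial on it.

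\begin{lem}\label{transfer}
Let $p$ be odd, and suppose $H$ has abelian Sylow $p$-subgroups. Let $E$ be a normal $p$-subgroup, and let $H$ act on $\lambda\in E^\vee$ through $\tau:H\to\{\pm1\}$. Then $\lambda$ is the restriction of a $\tau$-character.
\end{lem}

\begin{proof}
Extend $\lambda$ to a Sylow subgroup $P$ and corestrict to $H$ with coefficients $\Z_\tau$. The result restricts to $[H:P]\lambda$ on $E$, and $[H:P]$ is prime to $p$.
\end{proof}

\begin{lem}\label{orderfour}
Let $P$ be a $2$-group, and let $A\ne1$ be a cyclic subgroup containing all squares, with involution $z$. Let $\hat P$ be a central extension of $P$ by $\{\pm1\}$ in which a lift $\hat z$ has order four. Define $\tau$ by $\hat h\hat z\hat h^{-1}=\hat z^{\tau(h)}$. Then $\ker\tau$ is abelian, and every element outside it is an involution. Hence some $\tau$-character of $P$ is nontrivial on $z$.
\end{lem}

\begin{proof}
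If $h^2\ne1$, then $z$ is a power of $h$, so $\tau(h)=1$. The preimage $\hat A$ is cyclic. For $h\in\ker\tau$, conjugation by $\hat h$ is an automorphism of $\hat A$ of order at most two which fixes $\hat z$. So $h$ centralizes $A$, and $\hat h$ centralizes the squares in $\hat A$. It follows that commutators in $\ker\tau$ are central and lie in $\langle z\rangle$.

Suppose $[g,h]=z$ with $g,h\in\ker\tau$. Then $[\hat g,\hat h]=\hat z^{\pm1}$ commutes with $\hat g$ and $\hat h$, so $[\hat g^2,\hat h]=[\hat g,\hat h^2]=-1$. The first equation shows that $\hat g^2$ generates $\hat A$. Then $\hat g$ commutes with $\hat h^2$, contradicting the second.

So $\ker\tau$ is abelian, and it is inverted by any involution outside it. Each of its characters therefore extends to a $\tau$-character.
\end{proof}

The last lemma, a relative of the results on units in \cite[\S14E]{Wall}, is needed only in Section~\ref{loclin}.

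\begin{lem}\label{units}
Let $\Gamma$ be abelian of order $n\ge3$, and let $\Lambda=\Z\Gamma/(\sum_g g)$. If $v\in\Lambda$ has absolute value one at every nontrivial character, then its augmentation in $\Z_n$ is $\pm1$.
\end{lem}

\begin{proof}
Lift $v$ to $\sum c_gg$ with $k=\sum c_g$ and $|k|\le n/2$. By Parseval's identity, $k^2+n-1=n\sum c_g^2\ge n|k|$. Thus $(|k|-1)(|k|-n+1)\ge0$, and $|k|\le1$. If $k=0$, the identity reads $n-1=n\sum c_g^2$, which is impossible.
\end{proof}

\section{Fixed-point sets}\label{fixed}

We do not assume local linearity until Section~\ref{loclin}. We use the localization theorem and the following standard facts \cite{Bo,Br1,Br2}; see also \cite[\S2]{Ye}. The components of the fixed set of an orientation preserving $\Z_p$-action are orientable mod $p$ cohomology manifolds of even codimension. Those of dimension at most two are manifolds. A finite group of homeomorphisms of $S^2$ is conjugate into $O(3)$.

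For an oriented sphere $S\subset M$, put $[S]=(x\cdot S,y\cdot S)$. Even if $S$ is wild, Poincar\'e duality provides a Thom class. It lifts uniquely to a class $U_S$ in the Borel cohomology of the stabilizer of $S$, twisted by the action on the normal orientation. The same applies to invariant unions of disjoint spheres. If $[S]=(a,b)$, then $U_S$ lifts $bx+ay$. Since $H^1(M)=0$, a class in $H^2_H(M;\Z_\tau)$ which vanishes in $H^2(M)$ is a $\tau$-character.

Let $H$ act diagonally on $M\times M$. Relative to the diagonal, the lowest cohomology is in degree two. So $x\otimes1-1\otimes x$ and $y\otimes1-1\otimes y$ have unique equivariant lifts $\xi_1,\xi_2$ relative to the diagonal, twisted by $\epsilon_1,\epsilon_2$. Integrating over the first factor, define classes on $M$ by
$$\alpha=\pi_*(\xi_1^3),\qquad \gamma=\pi_*(\xi_1^2\xi_2),\qquad \delta=\pi_*(\xi_1\xi_2^2),\qquad \beta=\pi_*(\xi_2^3).$$
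Then $\alpha$ is an $\epsilon_2$-character and $\beta$ is an $\epsilon_1$-character. The classes $\gamma\in H^2_H(M;\Z_{\epsilon_1})$ and $\delta\in H^2_H(M;\Z_{\epsilon_2})$ lift $-2x$ and $-2y$. Conjugation by $s$ exchanges $\alpha$ with $\beta$, and $\gamma$ with $\delta$, up to sign.

Suppose $A\subset K$ fixes a point $m$. The restriction of a degree two class to $m$ lies in $A^\vee$; we call it the \emph{weight} at $m$. The classes $\xi_i$ restrict on $M\times\{m\}$ to lifts $X,Y\in H^2_A(M)$ of $x,y$ with weight zero at $m$. Thus $H^*_A(M)$ is free over $H^*(A)$ on $1,X,Y,XY$, and
\begin{equation}\label{conics}
X^2=\gamma_mX+\alpha Y,\qquad Y^2=\beta X+\delta_mY,
\end{equation}
where $\gamma_m,\delta_m$ are the weights of $\gamma,\delta$ at $m$. To identify the coefficients, multiply by $X$ or $Y$ and integrate.

The weights of $X$ and $Y$ define a locally constant \emph{moment map} $\mu:M^A\to A^\vee\oplus A^\vee$, which a change of base point alters by a translation. The normalizer of $A$ in $G$ acts on its values by affine maps. If $A$ is a prime subgroup and $h^{-1}gh=g^{\kappa(h)}$ for $g\in A$, the \emph{linear part} of $h$ is $\kappa(h)\varphi(h)$.

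If $A$ rotates a sphere $S$, with poles $m,m'$ and weight $t$ at $m$, then the weights of any $\zeta\in H^2_A(M)$ at $m$ and $m'$ differ by $(\zeta\cdot S)t$. In particular,
\begin{equation}\label{poles}
\mu(m)-\mu(m')=t\,[S].
\end{equation}

\begin{lem}\label{prime}
Let $C$ be a prime subgroup of order $p$, and identify $C^\vee$ with $\F_p$.
\begin{enumerate}
\item $M^C$ consists of four points, a sphere and two points, or two spheres. The map $\mu$ identifies its components with the solutions of \eqref{conics} over $\overline\F_p$. A sphere $S$ gives a double solution, with tangent vector $[S]\not\equiv0\pmod p$. No three solutions are collinear, and $(\alpha,\beta,\gamma_m,\delta_m)\ne0$.
\item If $S\subset M^C$ is a sphere, then $U_S$ has nonzero weight on $S$.
\item Let $h\in N_H(C)$ have trivial linear part. If $p$ is odd, or if $h$ preserves one component of $M^C$, then $h$ preserves every component.
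\item If $p$ is odd, then $\kappa=\pm1$ on $N_H(C)$. Moreover $\kappa=\epsilon_2$ if $\alpha\ne0$, and $\kappa=\epsilon_1$ if $\beta\ne0$.
\item If $p=2$, then $\gamma_m$ and $\delta_m$ do not depend on $m$, and $M^C$ consists of four points or two spheres. In the first case $\alpha=\beta=0$ and $\gamma=\delta=1$.
\item If $M^C$ consists of two spheres, no element of $G\setminus H$ normalizes $C$.
\end{enumerate}
\end{lem}

\begin{proof}
The integral cohomology of $C$ and of $M$ lies in even degrees, so the Borel spectral sequence collapses. By localization, $M^C$ is nonempty and has no odd mod $p$ cohomology. So it consists of points and spheres. Setting a generator of $C^\vee$ equal to $1$, we obtain a ring isomorphism from the four-dimensional algebra $\F_p[X,Y]/\eqref{conics}$ to $H^*(M^C;\F_p)$. On a sphere $S$, the class $X$ becomes its weight plus $x\cdot S$ times the generator, and similarly for $Y$. A line through three solutions would lie in both conics, but $X^2$ and $Y^2$ have no common factor. If all four coefficients vanished, there would be just one solution. This proves (1).

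For (2), take $m\in S$. If the weight were zero, $U_SX$ and $U_SY$ would vanish on $M^C$, hence in the localized ring. Integration would give $[S]\equiv0$.

In (3), $h$ acts by a translation, and a nontrivial translation has orbits consisting of $p$ collinear points.

In (4), the last assertions hold because $\alpha$ and $\beta$ are twisted characters. If both vanish on $C$, the solution set is $\{0,\gamma_m\}\times\{0,\delta_m\}$, and this forces $\kappa=\pm1$.

For (5), note that $\gamma+2X$ and $\delta+2Y$ have constant weight. The Jacobian of \eqref{conics} is the constant $\gamma\delta+\alpha\beta$, so the solutions are all simple or all double. If they are simple, every point of $\F_2^2$ is a solution, which determines the coefficients.

For (6) with $p=2$, a normalizing element would give $\alpha=\beta$ and $\gamma=\delta$. As the Jacobian vanishes, all four coefficients would be equal, and there would be just one solution. For $p$ odd, let the solutions be $(0,0)$ and $(x_1,y_1)$. Then $(y_1X-x_1Y)^2$ vanishes in the algebra, so it is a linear combination of the two relations. These have no $XY$ term, so $x_1y_1=0$. The difference of the solutions therefore lies on a coordinate axis, and is not an eigenvector of $\varphi(s)$.
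\end{proof}

Call $C$ \emph{isolated} if it fixes four points, and \emph{mixed} if it fixes a sphere and two points. Otherwise it fixes two spheres, whose classes are nonzero and orthogonal. We then call $C$ and its spheres \emph{horizontal} if $y\cdot S=0$ for both, \emph{vertical} if $x\cdot S=0$ for both, and \emph{oblique} in the remaining case. Oblique spheres have nonzero squares of opposite signs, so an element normalizing $C$ exchanges them exactly when it reverses orientation.

For horizontal $C$, the tangent condition gives $\gamma_m=\beta=0$, so the only solution with $Y=0$ is the origin. Thus \emph{$Y$ takes different values on the two horizontal spheres}.

We also need two double covers of $H$. Let $L_x$ be the Hermitian line bundle with Chern class $x$. The class $-\gamma$ defines an action of $H$ on $L_x^{\otimes2}$, in which $h$ is linear or antilinear according to $\epsilon_1(h)$. Each $h$ has two square roots $\pm\hat h$ acting on $L_x$, and these form a central extension $\hat H_1$ of $H$ by $\{\pm1\}$. Define $\hat H_2$ similarly from $\delta$.

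An involution $z\in K$ has lifts of order four in $\hat H_1$ exactly when $\gamma(z)\ne0$. Suppose $h\in H$ commutes with $z$. Put $\theta_1(h)=-1$ if $h$ changes the value of $X$ on $M^z$, and $\theta_1(h)=1$ otherwise; define $\theta_2$ using $Y$. Comparing eigenvalues on the fibres over $M^z$ gives
\begin{equation}\label{conj}
\hat h\hat z\hat h^{-1}=\theta_i(h)\,\hat z^{\epsilon_i(h)}\quad\text{in }\hat H_i .
\end{equation}

For commuting $g,k\in K$, let $\omega_i(g,k)=\pm1$ be the commutator of their lifts to $\hat H_i$. This pairing is bimultiplicative and $H$-invariant, and $\omega_i(z,k)=\theta_i(k)$. Suppose an abelian subgroup of $K$ preserves a sphere $S$ with $[S]\ne0$. It acts on $S$ through $SO(3)$; let $\omega_S$ be the commutator pairing pulled back from $SU(2)$. Since $L_x|_S$ is the $(x\cdot S)$-th power of the Hopf bundle,
\begin{equation}\label{omega}
\omega_1=\omega_S^{\,x\cdot S},\qquad \omega_2=\omega_S^{\,y\cdot S}.
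\end{equation}

Call a subgroup of $K$ \emph{toral} if it has a fixed point.

\begin{lem}\label{toral}
\begin{enumerate}
\item If $A\subset K$ fixes $m$, then $\alpha,\beta,\gamma_m,\delta_m$ generate $A^\vee$, and $A$ is abelian. For odd $p$, the Sylow $p$-subgroups of $H$ are toral.
\item If $S$ is a sphere fixed pointwise by a prime subgroup, then its pointwise stabilizer in $K$ is cyclic, and the weight of $U_S$ is faithful on it.
\item An abelian group $A\subset K$ is toral if and only if $\omega_1=\omega_2=1$ on $A$. In that case, for each prime subgroup $C\subset A$, the group $A$ preserves every component of $M^C$ and has a fixed point on each.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma~\ref{prime}(1), no prime subgroup lies in the kernel of all four characters. For odd $p$, a $p$-subgroup lies in $K$, and has a fixed point because $\chi(M)=4$. Part (2) follows from Lemma~\ref{prime}(2).

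In (3), lifts commute if there is a fixed point, since they act on a fibre by scalars. Conversely, suppose $\omega_1=\omega_2=1$ on $A$. By Lemma~\ref{prime}(3) and \eqref{conj}, $A$ preserves the components of each $M^C$. Choose $C$ of order two if $|A|$ is even. Then \eqref{omega} and Lemma~\ref{prime}(1) show that $A$ does not act on a sphere of $M^C$ as a four-group. So it acts by rotations about an axis, and $\chi(M^A)=4$. This last equation gives the assertion for every $C$.
\end{proof}

For locally linear actions, the next lemma is contained in \cite{M3}.

\begin{lem}\label{quad}
A toral elementary abelian group $E$ has rank at most two. If the rank is two, then $M^E$ consists of four points, and the spheres fixed by prime subgroups of $E$ form a quadrilateral with these vertices. Opposite spheres are disjoint. Consecutive spheres belong to different subgroups and have nonzero intersection number. In particular, at most two prime subgroups of $E$ fix two spheres.
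\end{lem}

\begin{proof}
By Lemma~\ref{toral}, a toral group of rank two fixes exactly four points. At an isolated fixed point of $E$, Borel's formula \cite[XIII]{Bo} says that the local dimensions of the sets $M^B$, for $B$ of index $p$, add up to $4$. This excludes rank three. In rank two it shows that exactly two spheres pass through each point of $M^E$.

Each sphere contains two points of $M^E$, its poles. If $S\subset M^C$ and $C'\ne C$, then by \eqref{poles} the poles of $S$ lie in different components of $M^{C'}$. So no two spheres share both poles, and we have a quadrilateral. If $S'$ follows $S$, then $U_S$ has nonzero weight at one pole of $S'$ and weight zero at the other. Hence $S\cdot S'\ne0$.
\end{proof}

\begin{lem}\label{fourgroup}
Let $V\subset K$ be a four-group on which $\omega_1\ne1$. Let $C$ be a prime subgroup which centralizes $V$, with $\omega_1(C,V)=1$. Then $M^C$ consists of two spheres, each with $x\cdot S$ odd.
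\end{lem}

\begin{proof}
If $V$ preserves each component of $M^C$, there are no isolated points, as $V$ is not toral, and \eqref{omega} finishes the proof. This covers $|C|$ odd. So let $C=\langle z\rangle$; the group $V$ preserves the value of $X$ on $M^z$. If $V$ exchanges two spheres, they are neither oblique nor vertical. So they are horizontal, and $x\cdot S$ is odd by Lemma~\ref{prime}(1).

It remains to exclude isolated $z$. In that case $V$ acts on $M^z$ through a group of order at most two, so some $v\ne1$ in $V$ fixes $M^z$. The quadrilateral of $\langle v,z\rangle$ consists of two spheres of $v$ and two of $vz$. An element of $V\setminus\langle v\rangle$ changes the value of $X$ on both $M^v$ and $M^{vz}$, so it exchanges the spheres in each pair. Hence one pair, say that of $v$, is horizontal and the other is vertical. Applying \eqref{poles} to a vertical sphere shows that $X$ is constant on $M^v$, a contradiction.
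\end{proof}

\begin{lem}\label{torus}
Let $w\in H$ be an involution with $\varphi(w)=-1$. Then $w$ has a fixed point if and only if its lifts to both $\hat H_1$ and $\hat H_2$ are involutions. In that case $M^w$ is a torus $\Sigma$, and $H^1(\Sigma;\F_2)\cong H^2(M;\F_2)$ as modules over the centralizer of $w$.
\end{lem}

\begin{proof}
An antiunitary map of a line has square one, which proves necessity. Conversely, if the lifts are involutions, then $x$ and $y$ lift to equivariant classes, and the mod $2$ Borel spectral sequence collapses. So $M^w$ has total mod $2$ Betti number $4$. Its Euler characteristic is the Lefschetz number $0$. Hence it is a connected surface $\Sigma$ with $H^1(\Sigma;\F_2)$ of rank two.

Let $\iota$ generate $H^1(\Z_2;\F_2)$, and let $X,Y$ be the mod $2$ lifts of $x,y$ which vanish at a point of $\Sigma$. Modulo $H^2(\Sigma)$, they restrict to $\iota\zeta_1$ and $\iota\zeta_2$ with $\zeta_i\in H^1(\Sigma)$. By localization the $\zeta_i$ form a basis, and this gives the natural isomorphism. Now $X^2$ is a combination of $\iota^2X$ and $\iota^2Y$, and it restricts to $\iota^2\zeta_1^2$. So $\zeta_1^2=0$, and likewise $\zeta_2^2=0$. Thus $\Sigma$ is a torus.
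\end{proof}

\section{The topological case}\label{top}

The hypothesis of Lemma~\ref{reduction} can be checked on the minimal normal subgroups contained in $K$, so we begin by finding these. Call a normal subgroup $L\subset K$ \emph{large} if it is a non-toral four-group or is isomorphic to $A_5$.

\begin{lem}\label{minimal}
\begin{enumerate}
\item A minimal normal subgroup $L\subset K$ is either prime or large.
\item A large subgroup $L$ contains a non-toral four-group $V$. If $\omega_i\ne1$ on $V$, there is a homomorphism $\rho:H\to SO(3)$, faithful on $L$, such that $N=K\cap\ker\rho$ centralizes $L$ and $\omega_i(N,V)=1$.
\end{enumerate}
\end{lem}

\begin{proof}
\case{Claim:} A nonabelian simple group $J\subset K$ is isomorphic to $A_5$, and its preimage in one of the $\hat H_i$ is $SL(2,5)$.

Since $J$ is perfect, $\alpha=\beta=0$ on $J$. Suppose $\gamma_m=0$ on a prime subgroup $C\subset J$. Then $C$ fixes two spheres with $y\cdot S\equiv0\pmod{|C|}$. If $S\cdot S\ne0$, any two translates of $S$ meet. Then any two conjugates of $C$ commute by Lemma~\ref{toral}(1), and $J$ is abelian. So $S\cdot S=0$, and $C$ is horizontal. Similarly a prime subgroup with $\delta_m=0$ is vertical. If both kinds occurred, the conjugates of one would commute with those of the other, and again $J$ would be abelian.

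So we may assume $\gamma_m\ne0$ on every prime subgroup of $J$. Then the odd Sylow subgroups are cyclic, and the preimage $\hat J\subset\hat H_1$ has a unique involution. Thus $\hat J$ is perfect and all its abelian subgroups are cyclic. By Suzuki's theorem \cite{Su}, such a group is $SL(2,p)$ for a prime $p\ge5$. The normalizer of a subgroup of order $p$ acts on it through a group of order $(p-1)/2$. So $p=5$ by Lemma~\ref{prime}(4), and the claim follows.

\smallskip
Now let $L$ be minimal normal and not prime. The kernels of $\alpha$ and $\beta$ on $K$ are normal, so both characters vanish on $L$. If $L$ were toral, it would have rank two, with $\gamma_m,\delta_m$ a basis of $L^\vee$. Then $\ker\gamma_m$ would be the only prime subgroup of $L$ on whose fixed set $X$ is constant, and so it would be normal. Hence $L$ is not toral. It is an elementary abelian $2$-group or a product of copies of $A_5$, and we may assume $\omega_1$ is nontrivial on a four-group $V\subset L$. In the second case we take $V$ inside one factor.

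In the first case $\omega_1$ is nondegenerate on $L$, since its radical is normal. In the second, $H$ permutes the factors transitively, and distinct factors are $\omega_1$-orthogonal because they are perfect. So if $L$ is not large, it contains a second four-group $V'$ which commutes with $V$, is $\omega_1$-orthogonal to it, and has $\omega_1\ne1$. By Lemma~\ref{fourgroup}, each involution $v\in V'$ fixes a sphere with $x\cdot S$ odd. As $\alpha=0$, the tangent condition gives $\gamma(v)=0$. Then $X$ is constant on $M^v$, so $\omega_1=1$ on $V'$. This contradiction proves (1).

For (2), suppose $L\cong A_5$. Conjugation gives $\rho:H\to\Aut(A_5)=S_5$. Its image is $A_5$, because $S_5$ contains an element acting with order four on a subgroup of order five. For $g\in N$, the homomorphism $\omega_i(g,\cdot)$ is trivial on the perfect group $L$.

Suppose $L=V$ and $i=1$. Let $\tilde H$ be the group of automorphisms of $L_x$ generated by $\hat H_1$ and the unit scalars. The lifts to $\tilde H$ of the involutions of $V$ which have square $-1$ generate a quaternion group $Q$. It is normal in $\tilde H$ and commutes with the scalars. Conjugation gives the required map $\rho:H\to\Aut(Q)\cong S_4\subset SO(3)$.
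\end{proof}

Let $N\subset K$ be a normal subgroup containing no large subgroup, and let $T(N)$ be the product of the normal prime subgroups in $N$. The involutions of $T(N)$ are central in $H$, so every four-group in it is toral. By Lemma~\ref{toral}(3), $T(N)$ is toral. By Lemma~\ref{minimal}, it meets every nontrivial normal subgroup contained in $N$.

Next we construct twisted characters. Suppose $C$ is normal and horizontal, with spheres $S_0,S_1$ oriented so that $[S_i]=(a_i,0)$ and $a_i>0$. Let $\theta_C:H\to\{\pm1\}$ be the permutation action on the two spheres, and write $U_i=U_{S_i}$. Then
$$\psi_C=a_1U_0-a_0U_1$$
is an $\epsilon_2\theta_C$-character; note that $a_0=a_1$ if $\theta_C\ne1$. It is faithful on any subgroup of $K$ which fixes both spheres pointwise, by Lemma~\ref{prime}(1) and (2).

\begin{lem}\label{sphere}
Suppose $G=H$ preserves a sphere $S$ which is fixed pointwise by a prime subgroup. Then $G$ is linear.
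\end{lem}

\begin{proof}
Let $\rho_1$ be the action on $S$, followed by $O(3)\to O(3)/\{\pm1\}=SO(3)$. Since $[S]\ne0$, the group $K\cap\ker\rho_1$ is the pointwise stabilizer of $S$ in $K$. Let $e$ be the equivariant Euler class of $S$, and put $\psi=U_S|_S-\frac12(S\cdot S)e$. The twists of the two terms agree when $S\cdot S\ne0$, since $H$ then preserves the orientation of $M$. As $\psi$ vanishes in $H^2(S)$, it is a twisted character. By Lemma~\ref{toral}(2), it is faithful on $K\cap\ker\rho_1$.
\end{proof}

\begin{lem}\label{isolatedtwo}
Suppose $K$ contains exactly one involution $z$ central in $H$, and that $z$ is isolated. Let $A$ be the subgroup of $K$ fixing $M^z$ pointwise. Then $A_2$ is cyclic and $H$ retracts onto a Sylow $2$-subgroup $P$. For $i=1,2$, Lemma~\ref{orderfour} applies to $A_2\subset P$ with $\tau=\epsilon_i\theta_i$. In particular, both $\epsilon_1\theta_1$ and $\epsilon_2\theta_2$ are admissible for $z$.
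\end{lem}

\begin{proof}
The group $A$ is abelian and normal. The characters $\alpha,\beta,\gamma,\delta$ separate its involutions and agree on $H$-conjugate ones. So these involutions are central in $H$, and $A_2$ is cyclic. The map $(\epsilon_1,\epsilon_2,\theta_1,\theta_2)$ embeds $H/A$ in $\{\pm1\}^4$. Hence the odd part of $A$ is a normal complement to $P$, and $A_2$ contains the squares of $P$. Finally, $\hat z$ has order four by Lemma~\ref{prime}(5), and \eqref{conj} identifies $\tau$.
\end{proof}

\begin{prop}\label{largecase}
Suppose there is a large subgroup. Then $G$ is linear, except possibly when all of the following hold: $G=H$; there is $\rho_1:H\to SO(3)$ such that $N=K\cap\ker\rho_1$ contains no large subgroup; and $T(N)\ne1$ fixes pointwise two oblique spheres which $H$ exchanges.
\end{prop}

\begin{proof}
Choose $L$, $V$, $\rho_1$ and $N$ as in Lemma~\ref{minimal}(2), with $i=1$. By Lemma~\ref{fourgroup}, every prime subgroup of $N$ fixes two spheres with $x\cdot S$ odd.

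\case{Case 1:} $G\ne H$. A prime subgroup of $N\cap N^s$ has both $x\cdot S$ and $y\cdot S$ odd, so it is oblique. The spheres of one such subgroup span $H_2(M;\Q)$, so they meet the spheres of any other. Two such subgroups therefore generate a toral group, and by Lemma~\ref{quad} they cannot have the same order. Hence each is normal in $G$, contrary to Lemma~\ref{prime}(6). So $N\cap N^s=1$.

\case{Case 2:} $G=H$, and $N$ contains a large subgroup. Let $V'=\langle v,v'\rangle$ be a non-toral four-group in it. Then $v'$ exchanges the spheres of $v$. So these are horizontal, and $\omega_2(v,v')=-1$. Lemma~\ref{minimal}(2), with $i=2$, provides $\rho_2$. A prime subgroup of $N\cap\ker\rho_2$ would be oblique, and would be centralized by $V\times V'$. This group of rank four would then act on a sphere through $SO(3)$ with cyclic kernel, which is impossible.

\case{Case 3:} $G=H$, and $N$ contains no large subgroup. We may assume $T=T(N)$ is nontrivial. It is cyclic by Lemma~\ref{quad}. We claim that it fixes two spheres pointwise. This is clear if $|T|=2$. Otherwise let $S$ be either sphere of an odd prime subgroup of $T$. Then $V$ acts on $S$ as a four-group, which is its own centralizer in $SO(3)$. So $T$ acts through this four-group. Since $x\cdot S$ is odd and $\omega_1(T,V)=1$, equation \eqref{omega} shows that $T$ acts trivially on $S$.

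If the spheres are horizontal, use $\psi_C$ for $\rho_2$, where $C\subset T$ is prime. If they are oblique and $H$ preserves each, use Lemma~\ref{sphere}. What remains is the stated exception.
\end{proof}

\begin{prop}\label{toralcase}
Suppose there is no large subgroup. Then $G$ is linear in each of the following cases.
\begin{enumerate}
\item Every normal prime subgroup is isolated, horizontal or vertical, and not all are isolated.
\item Every normal prime subgroup is isolated, and either $G=H$ or $H=H^+$.
\item Some normal prime subgroup is mixed or oblique, and $H=H^+$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $T=T(K)$. Each $T_p$ has rank at most two. If the rank is two, there are two possibilities. Either every prime subgroup of $T_p$ is normal, or $p$ is odd and exactly two are normal, with different characters $\kappa$.

\case{Case 1.} Let $C$ be normal and horizontal, with spheres $S_0,S_1$, and put $\tau_2=\epsilon_2\theta_C$. Let $C'$ be any normal prime subgroup. It preserves $S_0$ and $S_1$, and every component of $M^{C'}$ meets $S_0\cup S_1$. By \eqref{poles}, the class $Y$ for $C'$ has a single weight $Y_i$ on $S_i^{C'}$. So $U_0=a_0(Y-Y_1)$ and $U_1=a_1(Y-Y_0)$, and $\psi_C$ restricts to $a_0a_1(Y_0-Y_1)$ on $C'$. There are three consequences.
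\begin{itemize}
\item If $C'$ is isolated, then $Y_0\ne Y_1$, and $a_0a_1$ is prime to $|C'|$ by \eqref{poles}. So $\psi_C$ is nontrivial on $C'$.
\item If $C'$ is horizontal, then $Y$ separates its spheres, so $\theta_{C'}=\theta_C$. Thus $\psi_{C'}$ is also a $\tau_2$-character.
\item If $C'$ is vertical, each of its spheres meets both $S_0$ and $S_1$. So $\psi_C$ is trivial on $C'$.
\end{itemize}

It follows that a $T_p$ of rank two is the product of a horizontal and a vertical normal subgroup. If all its prime subgroups are normal, this is Lemma~\ref{quad}. Otherwise, note that $\kappa=\tau_2$ on every isolated or horizontal normal subgroup of odd order. So one of the two normal subgroups is vertical, and by the mirror argument the other is horizontal.

Combining the $\psi_{C'}$, we obtain a $\tau_2$-character whose kernel on $T$ is the product of the vertical normal subgroups. If there are none, it is faithful. Otherwise we pair it with its mirror image if $G=H$, and with its conjugate by $s$ if $G\ne H$.

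\case{Case 2.} If $T\ne1$, all its normal prime subgroups fix the same four points $\Omega$, and $|T_2|\le2$. Let $C$ be one of odd order. An element $h\in H^+$ has linear part $\kappa(h)\epsilon(h)=\pm1$, and it fixes $\Omega$ pointwise exactly when the sign is $+$. So if such a $C$ exists, $H^+$ acts on $\Omega$ through a single character $\theta$, and $\kappa=\epsilon\theta$ on $H^+$ for every such $C$. If also $T_2=\langle z\rangle$, one of $\theta_1,\theta_2$ restricts to $\theta$ on $H^+$.

By Lemmas~\ref{transfer} and \ref{isolatedtwo}, we can therefore choose admissible twists for all the normal prime subgroups which agree on $H^+$. If $H=H^+$, then $T$ is cyclic, and a single twisted character is faithful on it. Otherwise there are at most two twists, and a $T_p$ of rank two has one eigenspace for each. Then two twisted characters are jointly faithful on $T$, which suffices when $G=H$.

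\case{Case 3.} Let $C$ be the given subgroup. Then $H$ preserves each of its spheres, so by Lemma~\ref{sphere} we may assume $G\ne H$. We first show that $H$ has a fixed point. If $C$ is mixed, its order is odd and $(\alpha,\beta)\ne0$ on it. So $\kappa=\epsilon$, and $H$ fixes the isolated points of $M^C$. If $C$ is oblique, then $C^s\ne C$ by Lemma~\ref{prime}(6). So $H$ preserves each side, and hence each vertex, of the quadrilateral of $C\times C^s$.

By Lemma~\ref{toral}(1), every character of $K$ now extends to an $\epsilon$-character of $H$. It suffices to find, in each $T_p$ of rank two, a prime subgroup not normalized by $s$; we then take it as the kernel of our character on $T_p$. Suppose there is none. By Lemma~\ref{prime}(6), the four sides of the quadrilateral belong to different subgroups, so each is $s$-invariant. Their classes are then multiples of $(1,1)$ or of $(1,-1)$. These two vectors are orthogonal and have nonzero squares. As consecutive sides have nonzero intersection number, all four classes are proportional. But opposite sides are disjoint, a contradiction.
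\end{proof}

A mixed normal subgroup has an $H$-invariant sphere, so Lemma~\ref{sphere} applies to it when $G=H$. Collecting these results gives:

\begin{thm}\label{topological}
$G$ is linear unless $H\ne H^+$ and one of the following holds.
\begin{enumerate}
\item[(a)] $G=H$, and some normal prime subgroup is oblique. It lies in a group $T$, which is either $T(K)$, there being no large subgroup, or the group $T(N)$ in the exception to Proposition~\ref{largecase}.
\item[(b)] $\varphi(G)=\mathcal D$, and there is no large subgroup. Either all normal prime subgroups are isolated, or one of them is mixed or oblique.
\end{enumerate}
In particular, $G$ is linear if it preserves orientation.
\end{thm}

Here is the main theorem of \cite{M2}, without local linearity.

\begin{cor}\label{pseudofree}
If the action is pseudofree and preserves orientation, then $G$ has a linear pseudofree action with the same representation on homology.
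\end{cor}

\begin{proof}
Every prime subgroup is isolated. So the proofs of Propositions~\ref{largecase} and \ref{toralcase}(2) give a homomorphism $\rho:H\to SO(3)$ faithful on $K$. When $\rho_1$ and $\rho_2$ are both faithful on $K$, the linear action of $K$ is pseudofree. The remaining elements of prime order are involutions. None lies in $G\setminus H$, since an involution acting nontrivially on $H^2(M;\F_2)$ has a fixed set with $H^2\ne0$ \cite[VII.7.5]{Br1}. So we may assume that $H\setminus K$ contains an involution $w$.

By Lemma~\ref{torus}, every such $w$ acts freely. So it inverts no odd prime subgroup, by Lemma~\ref{prime}(3). If it commutes with an involution $z\in K$, then $\theta_i(w)=-1$ for some $i$. By \eqref{conj}, this says:
\begin{itemize}
\item[($*$)] $\hat w$ commutes with $\hat z$ in at least one of the $\hat H_i$.
\end{itemize}
In particular, $w$ inverts no element of order four in $K$. Note also that every four-group in $K$ lifts to a quaternion group in both $\hat H_i$.

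If an involution $k\in K$ did not commute with $w$, then $z=(wk)^2$, being inverted by $w$, would be an involution. Then $\hat z$ would commute with $\hat w\hat k$ and be inverted by $\hat k$, contradicting ($*$). So $w$ commutes with all involutions of $K$.

Suppose $K$ contains a four-group $\langle z,k\rangle$. Applying ($*$) to $w$ and to $wk$ shows that $\hat w$ commutes with $\hat z$ in exactly one $\hat H_i$. This cannot hold for all three involutions of the four-group, because the product of the two commutators is multiplicative in $z$. So $K$ is cyclic, or dihedral of twice odd order. In the second case, $wk$ would invert an odd prime subgroup for an involution $k\in K$. So $K$ is cyclic. Through $\rho$ we see that $w$ acts on it by $\pm1$, and hence $H=K\times\langle w\rangle$.

Choose $\rho_1$ faithful on $K$ and trivial on $w$. An involution of $H\setminus K$ acts freely in the linear action if $\rho_1$ or $\rho_2$ kills it. If $|K|$ is odd, then $G=H$, since otherwise a Sylow $2$-subgroup would contain an involution outside $H$; we take $\rho_2=\rho_1$. If $K$ contains an involution $z$, we need $\rho_2$ to kill $wz$. This can be arranged if $G=H$. If $G\ne H$, it holds because $w^s=wz$. Indeed, if $w^s=w$, then by symmetry $\hat w$ commutes with $\hat z$, and has the same square, in both $\hat H_i$. By Lemma~\ref{torus}, one of $w$ and $wz$ would then have a fixed point.
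\end{proof}

\section{The locally linear case}\label{loclin}

From now on the action is locally linear. In both cases of Theorem~\ref{topological}, the difficulty is that different primes might call for incompatible twists.

For case (a) we use the $G$-signature formula, which holds for locally linear actions on four-manifolds (see \cite[\S14B]{Wall}, \cite{Go,W1}). It expresses the signature of an orientation preserving periodic map as a sum over the fixed set. An isolated point with rotation angles $\phi,\phi'$ contributes $-\cot\frac\phi2\cot\frac{\phi'}2$. A surface $S$ with normal angle $\phi$ contributes $(S\cdot S)\csc^2\frac\phi2$.

\begin{prop}\label{oblique}
In case (a) of Theorem~\ref{topological}, $G$ is linear.
\end{prop}

\begin{proof}
Let $C$ be the oblique subgroup. Its spheres are exchanged by $H$, so we may orient them so that $[S_0]=(a,b)$ and $[S_1]=(-a,b)$, with $ab\ne0$. Then $U_0+U_1$ is an $\epsilon_1$-twisted lift of $2bx$, and $U_0-U_1$ is an $\epsilon_2$-twisted lift of $2ay$. We need two twisted characters jointly faithful on $T$ if $T=T(K)$, and a single faithful one if $T=T(N)$.

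\case{Step 1.} Suppose a prime subgroup $C'\subset T$ fixes a sphere $F\ne S_0,S_1$; then $T=T(K)$. The sphere $F$ meets $S_0\cup S_1$ transversely in the two poles of $C$ on $F$. Suppose both lie on $S_0$. Then $F\cdot S_1=0$ and $[F]\ne0$, so $F\cdot S_0=\pm2$ and $[F]=\pm[S_0]/ab$. This forces $a,b=\pm1$. But \eqref{poles} for $C'$ gives $[S_0]\equiv0\pmod{|C'|}$, a contradiction. So $F\cdot S_0$ and $F\cdot S_1$ are both $\pm1$, and we may assume $[F]=(1,0)$.

By local linearity, at most one such sphere passes through each pole of $T$ on $S_0$ or $S_1$. If $F$ is $H$-invariant, Lemma~\ref{sphere} applies. Otherwise its orbit consists of two disjoint spheres $F,F'$ of class $(1,0)$. Then
$$U_F-U_{F'}\qquad\text{and}\qquad U_0-U_1-a(U_F+U_{F'})$$
are twisted characters. Their weights at $F\cap S_0$ generate the same group as the two tangential weights there, so they are jointly faithful on $T$.

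\case{Step 2.} We may now assume there is no such $F$. By Lemma~\ref{quad}, $T$ is cyclic. Write $T=R\times I$, where $R\supset C$ fixes both spheres and the prime subgroups of $I$ are isolated.

If $|T|$ is odd, put $\check M=M$ and $\check H=H$. Suppose $T$ contains an involution $z$. Then $(a,b)\not\equiv0\pmod2$, by Lemma~\ref{prime}(1) and \eqref{poles}. So $H_1(M\setminus(S_0\cup S_1))$, which has order $2|ab|$, has cyclic $2$-part. Let $\check M$ be the double cover branched along $S_0\cup S_1$, and let $\check H$ be the group of lifts of $H$. The $2$-group quotients of the fundamental group of the complement are cyclic of bounded order, so $b_1(\check M)=0$. Also $\chi(\check M)=4$.

In either case, $H_2(\check M;\Q)$ is spanned by the spheres $\check S_0,\check S_1$. Their squares are $\pm n$, where $n=2ab$ or $n=ab$. A lift $\check z$ of $z$ has order four, since $z$ acts by $-1$ on a normal plane of $S_0$. So the preimages $\check R\subset\check T$ of $R\subset T$ are cyclic, and $r=|\check R|\ge3$.

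\case{Claim:} If $\check h\check z\check h^{-1}=\check z^{\lambda(h)}$, then $\lambda$ is admissible for $z$.

The group $\check H$ acts on $L_x^{\otimes b}$ as the group of square roots of the action defined by $U_0+U_1$. As in \eqref{conj}, we find $\lambda=\epsilon_1\theta_1^b$, and symmetrically $\lambda=\epsilon_2\theta_2^a$. If $z\in I$, then Lemma~\ref{isolatedtwo} applies, since $a$ or $b$ is odd.

If $z\in R$, each $\theta_i$ is $1$ or $\epsilon_1\epsilon_2$, so we may assume $\lambda=\epsilon_1$. Then $b$ is even or $X$ is constant on $M^z$. In the latter case the solutions of \eqref{conics} are $(0,0)$ and $(0,1)$, which gives $\alpha(z)=0$ and then $\gamma(z)=0$. Either way, the $\epsilon_1$-character $U_0+U_1+b\gamma$ is nontrivial on $z$. This proves the claim.

\case{Step 3.} For $g\ne1$ in $\check T$, let $\Phi(g)$ be the contribution of $\check S_0$ to the signature formula. The signature of $g$ is zero, and its fixed set lies in $\check S_0\cup\check S_1$. An orientation reversing $h\in\check H$ exchanges these spheres, so
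\begin{equation}\label{sig}
\Phi(hgh^{-1})=\Phi(g).
\end{equation}
Let $c\in\check R$ have normal angle $2\pi/r$ along $\check S_0$. Then $\Phi(c)=n\csc^2(\pi/r)$, so $hch^{-1}=c^{\pm1}$. The orientation reversing elements generate $\check H$, so $H$ acts on $\check R$ through a character $\eta:H\to\{\pm1\}$. By Lemma~\ref{transfer} and the claim, $\eta$ is admissible for every prime subgroup of $R$. If $|I|\le2$ we are done, using the claim again for $I$. This covers the case $T=T(N)$.

Assume $|I|>2$. If $H^+$ fixes the poles of $T$ on $S_0$, then it acts on $T$ by $\epsilon$, by Lemma~\ref{toral}(1). Also $\theta_1=\theta_2=1$ on $H^+$. So $\epsilon_1$ or $\epsilon_2$ is admissible for each prime subgroup of $T$, and we are done.

Otherwise some $k\in H^+$ exchanges the poles. Take a prime subgroup of $I$ of odd order $q$. On it $k$ has linear part $-1$, so $\alpha=\beta=0$ by Lemma~\ref{prime}(4). The four moment values form a rectangle, in which the poles of $S_0$ are opposite vertices. By \eqref{poles}, $q\nmid n$.

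Let $g$ generate $\check T$. Write its rotation angles at the poles of $\check S_0$ as $(t,\nu_+)$ and $(-t,\nu_-)$. Put $\nu_\pm=v\pm u$, where $(u,v)$ is defined modulo $(\pi,\pi)$ and $2u\equiv nt$. Then $t\not\equiv0$ and $u\not\equiv0\pmod\pi$. The elements $gc^j$ have isolated fixed points, and
$$\frac{1}{\Phi(gc^j)}=\frac{\tan(t/2)}{2\sin u}\,\bigl(\cos u-\cos(v+2\pi j/r)\bigr).$$
Let $t',u',v'$ belong to $hgh^{-1}$, with $h$ orientation reversing. Since $r\ge3$, we may compare Fourier coefficients in $j$ in \eqref{sig}. This gives
$$\tan\tfrac t2\cot u=\tan\tfrac{t'}2\cot u',\qquad \frac{\tan(t/2)}{\sin u}e^{iv}=\frac{\tan(t'/2)}{\sin u'}e^{i\eta v'} .$$
Subtracting the squares of the absolute values, we get $t'=\sigma t$ with $\sigma=\pm1$. We may then take $u'=\sigma u$, and it follows that $v'=\eta v$.

So $H$ acts on the odd part of $I$ through a single character $\sigma$. Moreover $\nu'_+=\eta\nu_+$ if $\sigma(h)=\eta(h)$, and $\nu'_+=\eta\nu_-$ otherwise. The normal angles of $\check z$ are $\pm\pi/2$. Hence $\lambda=\eta$ if they are equal, and $\lambda=\sigma$ if they are opposite. Thus $\eta$ or $\sigma$ is admissible for every prime subgroup of $T$.
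\end{proof}

We turn to case (b), and put $T=T(K)$.

\begin{lem}\label{cyclic}
In case (b), $T$ is cyclic and all its prime subgroups are isolated.
\end{lem}

\begin{proof}
Suppose $T_p$ has rank two, and let $n_1,\dots,n_4$ be the squares of the sides $S_1,\dots,S_4$ of its quadrilateral. Consecutive sides meet transversely. The Gram determinant of three consecutive sides vanishes, so $(n_1n_2-1)(n_2n_3-1)=1$. As the $n_i$ are even, $n_1n_2=0$, and similarly for each consecutive pair. Thus one pair of opposite sides has square zero. So does the other pair, since $\varphi(G)$ preserves no isotropic line.

Summing \eqref{poles} around the quadrilateral gives $\sum t_i[S_i]=0$, where the kernel of $t_i$ is the subgroup fixing $S_i$. Hence opposite sides belong to the same subgroup. So $T_p$ is the product of a horizontal and a vertical normal subgroup, and its other prime subgroups are isolated.

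A mixed or oblique normal subgroup is not normalized by $s$. In the oblique case this is Lemma~\ref{prime}(6). In the mixed case, the class of its sphere would be an eigenvector of $\mathcal D$. Such a subgroup would therefore lie in a $T_p$ of rank two, which we have just excluded. So all normal prime subgroups are isolated, and then no $T_p$ has rank two.
\end{proof}

If $T$ has no odd prime subgroup, $G$ is linear by Lemma~\ref{isolatedtwo}. So assume it has one, and let $\Omega=M^T$.

For an odd prime $q$ dividing $|T|$, let $\tau_q$ be the character $\kappa$ of $T_q$, restricted to $H$. It is $s$-invariant, so it is neither $\epsilon_1$ nor $\epsilon_2$. Hence $\alpha=\beta=0$ on $T_q$, and the moment values form a rectangle. The group $H$ reflects its two coordinates according to $\epsilon_1\tau_q$ and $\epsilon_2\tau_q$.

If $h\in H\setminus H^+$, the commutator $w=[h,s]$ has $\varphi(w)=-1$ and centralizes every $T_q$. So $H$ acts transitively on $\Omega$ through a four-group. The orbits $\Omega_0=\{m_1,m_3\}$ and $\Omega_1=\{m_2,m_4\}$ of $H^+$ are the diagonals of every rectangle.

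Suppose $T$ contains an involution $z$. Its characters $\theta_1,\theta_2$ are two distinct nontrivial characters of this four-group, and $s$ exchanges them. So they are $\epsilon_1\tau_q$ and $\epsilon_2\tau_q$ in some order. Put $\tau_2=\epsilon_1\theta_1=\epsilon_2\theta_2$.

Thus every prime $p$ dividing $|T|$ has an admissible twist $\tau_p$. Two of these are equal if the same point of $\Omega_1$ shares its $Y$-value with $m_1$ for both primes. Otherwise they differ by $\epsilon_1\epsilon_2$.

\begin{lem}\label{torsion}
Let $p\ne q$ divide $|T|$, with $q$ odd. Let $\Gamma=\Gamma_p\times T_q\subset H^+$, where $\Gamma_p=T_p$ if $p$ is odd, and $\Gamma_p\supset T_2$ has order four if $p=2$. Assume that:
\begin{enumerate}
\item $\Gamma$ acts freely on $M\setminus\Omega$, and $\alpha=\beta=0$ on $A=\Gamma\cap K$;
\item $\Gamma$ is normalized by some $h\in H\setminus H^+$;
\item $\Gamma$ is centralized by some $w$ with $\varphi(w)=-1$.
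\end{enumerate}
Then $\tau_p=\tau_q$.
\end{lem}

\begin{proof}
The group $A$ is cyclic and fixes $\Omega$. Elements of $\Gamma\setminus A$ exchange the two points of each $\Omega_i$, and so does $w$. Remove invariant balls about $\Omega$ to obtain $M_0$, with boundary $\partial_0\sqcup\partial_1$ corresponding to $\Omega_0\sqcup\Omega_1$. By topological invariance of torsion \cite{Ch,KS}, $D=C_*(M_0,\partial_0)$ is represented by a finite based free $\Z\Gamma$-complex. Its homology is
$$H_1=\Z(m_1-m_3),\qquad H_2=H_2(M),\qquad H_3=\Z[\Omega_1]/(m_2+m_4),$$
and $\Gamma$ acts on all of it through $\epsilon$.

\case{A linear model.} Put $E_1=L_x|_{m_1}\oplus L_x|_{m_3}$ and $E_2=L_y|_{m_1}\oplus L_y|_{m_3}$. Then $\Gamma$ acts on $M'=P(E_1)\times P(E_2)$, whose tautological bundles play the roles of $L_x$ and $L_y$. Two of the four fixed points of $A$ are naturally identified with $\Omega_0$; call the other two $\Omega_1'$. The action is free away from these four points. For $A$ this holds because $m_1,m_3$ are opposite vertices for each prime. For involutions outside $A$ it follows from Lemma~\ref{torus}. Define $D'$ from $M'$ as above.

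Let $Z\simeq K(\Z^2,2)$ be the product of two infinite projective spaces which classifies pairs of line bundles equivariant for the two double covers of $\Gamma$. There are $\Gamma$-maps $M\to Z\leftarrow M'$ which agree on $\Omega_0$.

\case{Claim:} For $\ell=p,q$, there is an equivalence $D\simeq D'$ over $\Z\Gamma_\ell$. It is the identity on $H_1$ and $H_2$. On $H_3$ it is induced by the bijection $\Omega_1\to\Omega_1'$ which preserves the moment values of $A_\ell$.

Identify $\Omega_1$ with $\Omega_1'$ by this bijection. The complex $D$ is the homotopy fibre of
$$C_*(M,\Omega_0)\to C_*(M,M\setminus\Omega_1)\simeq\Z[\Omega_1][4].$$
By Shapiro's lemma, this morphism over $\Z\Gamma_\ell$ is determined by the classes in $H^4_{A_\ell}(M,\Omega_0)$ dual to the points of $\Omega_1$. Since $H^3(A_\ell)=0$, these are determined by their images in $H^4_{A_\ell}(M)$.

As $\alpha=\beta=0$, the class dual to $m_2$ is $(X-X|_{m_4})(Y-Y|_{m_4})$. Indeed, with base point $m_2$ this product is $(X-\gamma_{m_2})(Y-\delta_{m_2})$. It has integral $1$ and is killed by $X$ and $Y$, and these properties characterize the dual class. The same formula holds on $M'$, and likewise with $m_2$ and $m_4$ exchanged. It defines a class on $Z$ which vanishes on $\Omega_0$, and so lifts to $H^4_{A_\ell}(Z,\Omega_0)$.

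So the morphisms for $M$ and $M'$ both factor through a single morphism $C_*(Z,\Omega_0)\to\Z[\Omega_1][4]$. Let $D_Z$ be its fibre. The image of $H_4(Z)$ in $\Z[\Omega_1]$ is generated by $m_2+m_4$. So the maps $D\to D_Z\leftarrow D'$ are isomorphisms on homology in degrees at most three. Truncating $D_Z$ proves the claim.

\case{Comparison of torsions.} Suppose $\tau_p\ne\tau_q$, so that the two bijections are opposite. Choose integral homology bases of $D$ and $D'$ which correspond under the equivalence for $p$. Let $\Delta,\Delta'\in(\Q\Gamma)^\times$ represent the Reidemeister torsions, and put $v=\Delta/\Delta'$.

For any prime $\ell$, the ring $\Z_{(\ell)}\Gamma$ is a product of two rings. One is $\Z_{(\ell)}\Gamma_\ell$, on which the complement of $\Gamma_\ell$ acts through $\epsilon$. Over the other, both complexes are acyclic. So $D\simeq D'$ over $\Z_{(\ell)}\Gamma$. The equivalence can be taken to preserve the homology bases for $\ell\ne q$, while for $\ell=q$ it changes the sign of $H_3$. Let $e$ be the idempotent of the character $\epsilon$. Then
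$$v\in(\Z_{(\ell)}\Gamma)^\times\quad(\ell\ne q),\qquad (1-2e)v\in(\Z_{(q)}\Gamma)^\times .$$
In particular $v(\epsilon)=\pm1$, and we may take $v(\epsilon)=1$. Twist by the automorphism $g\mapsto\epsilon(g)g$, and map to $\Q\Gamma/(\sum g)$. We obtain a unit $\bar v$ of the ring $\Lambda$ of Lemma~\ref{units}, whose augmentation is $1$ modulo $|\Gamma_p|$ and $-1$ modulo $q$.

Now let $\psi\ne\epsilon$ be a character of $\Gamma$, and evaluate torsions at $\psi$. The duality theorem \cite{Mi,KS} gives
$$|\Delta(M_0,\partial_0)|\cdot|\Delta(M_0,\partial_1)|=1 .$$
In $M'$, the reflection of $P(E_1)$ in its equator commutes with $\Gamma$ and exchanges the two parts of the boundary. So $|\Delta'(\psi)|=1$. If $\psi=1$, the symmetry $h$ gives $|\Delta(\psi)|=1$ in the same way. Any other $\psi$ is nontrivial on $A$, so the boundary is acyclic, and
$$|\Delta(\psi)|^2=|\Delta(\partial_1)|/|\Delta(\partial_0)| .$$

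If $\Gamma\not\subset K$, each $\partial_i/\Gamma$ is a single lens space with group $A$. This group has order $2q$, so $h$ acts on it by $\pm1$. Hence $|\Delta(\psi)|=1$, and we put $u=1$.

If $\Gamma\subset K$, then $\partial_0/\Gamma$ consists of two lens spaces which $w$ identifies. Each has torsion $(g_1-1)(g_2-1)$, for certain generators $g_1,g_2$ of $\Gamma$. Let $h$ act on $\Gamma$ with exponent $\kappa$, so that $\kappa^2\equiv1\pmod{|\Gamma|}$. Then $|\Delta(\psi)|=|u(\psi)|$, where
$$u=\frac{(g_1^\kappa-1)(g_2^\kappa-1)}{(g_1-1)(g_2-1)}$$
is a unit of $\Lambda$ with augmentation $\kappa^2=1$.

In both cases, Lemma~\ref{units} applies to $\bar v/u$ and shows that its augmentation is $\pm1$. But this augmentation is $1$ modulo $|\Gamma_p|\ge3$ and $-1$ modulo $q$, a contradiction.
\end{proof}

\begin{prop}\label{dihedral}
In case (b) of Theorem~\ref{topological}, $G$ is linear.
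\end{prop}

\begin{proof}
It suffices to find one twist admissible for all the prime subgroups of $T$. By Lemma~\ref{torsion}, the $\tau_q$ for odd $q$ are all equal. So assume that $T$ contains an involution $z$, and that $\tau_2=\tau_q\epsilon_1\epsilon_2$.

Let $P$ be a Sylow $2$-subgroup of $G$, and choose $s\in P$. By Lemma~\ref{isolatedtwo}, the group $B=P\cap\ker\tau_2$ is abelian, and it is inverted by the other elements of $P\cap H$, which are involutions. The subgroup $B^+=B\cap H^+$ centralizes $T_q$ and is normal in $P$. It contains $[h,s]$ for each $h\in(P\cap H)\setminus H^+$. So it contains the cyclic group $A_2$ of Lemma~\ref{isolatedtwo} with index two. Conditions (2) and (3) of Lemma~\ref{torsion} hold whenever $\Gamma_2\subset B^+$. That lemma therefore excludes three possibilities.
\begin{itemize}
\item $B^+\setminus A_2$ contains an element of order four. We let it generate $\Gamma_2$.
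\item $B^+$ is cyclic of order at least eight. Then $H^2(B^+;\Z_\epsilon)=0$, so $\alpha=\beta=0$ on $A_2$, and we take $\Gamma_2\subset A_2$.
\item $B^+=\langle z,w\rangle$ is a four-group in which $w$ and $wz$ act freely. We take $\Gamma_2=B^+$.
\end{itemize}
So $B^+=\langle z,w\rangle$ is a four-group, and $w$ fixes a torus $\Sigma$. Since $\hat w$ commutes with $\hat z$ and $\hat z^2=-1$, Lemma~\ref{torus} shows that $wz$ acts freely. Hence $w$ is central in $P$, and $T_qP$ acts on $\Sigma$. We may take this action to be affine. As $\Sigma$ misses $\Omega$, both $z$ and $T_q$ act freely on it, and $T_q$ acts by translations.

The image of $P$ in $GL(H_1(\Sigma))$ is a $2$-group preserving the line $T_q\subset H_1(\Sigma;\F_q)$. Its reduction mod $q$ is faithful and diagonalizable, so it is abelian. By Lemma~\ref{torus}, $P\cap H$ acts trivially mod $2$ and $s$ does not. A matrix of finite order in $GL(2,\Z)$ which is trivial mod $2$ is $\pm1$ or is conjugate to $\diag(1,-1)$. The centralizer of the latter is trivial mod $2$. So $P\cap H$ acts on $H_1(\Sigma)$ by scalars, and these are given by $\tau_q$.

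Suppose $h\in B$ has order four. Then $h^2=z$ and $h\notin H^+$, so $\tau_q(h)=-1$. Thus $h$ acts on $\Sigma$ with linear part $-1$, and $h^2$ acts trivially. This is absurd. So $B$ is elementary abelian, and hence so is $P\cap H$. Since $H$ retracts onto $P\cap H$, some homomorphism $H\to\{\pm1\}\subset S^1$ is nontrivial on $z$. It is a cocycle for every twist, so $\tau_q$ is admissible for $z$.
\end{proof}

Theorem~\ref{topological} and Propositions~\ref{oblique} and \ref{dihedral} together give our main theorem.

\begin{thm}\label{main}
Let a finite group $G$ act effectively by homeomorphisms on a closed four-manifold with the integral cohomology ring of $S^2\times S^2$. If the action preserves orientation, or if it is locally linear, then $G$ is isomorphic to a subgroup of $(O(3)\times O(3))\rtimes\Z_2$ whose action on $S^2\times S^2$ induces the same representation on homology.
\end{thm}

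Conversely, every finite subgroup of $W$ acts smoothly on $S^2\times S^2$, so the theorem determines exactly which pairs of a group and a homology representation occur. We do not know whether cases (a) and (b) of Theorem~\ref{topological} can produce other groups when local linearity is dropped.

\end{document}
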